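# Humidity Distribution and Scaling Exponents of Uniformly Forced Advection Condensation in Random Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistical equilibrium of a tracer that is supplied at a uniform rate $F$, stirred by a smooth random flow on a torus, and removed by rapid condensation. No eddy diffusivity is assumed. For homogeneous renewing flows and $F\to0$, we prove that the logarithm of the humidity tail probability is, to leading order, an integral of escape rates from the regions where the saturation value exceeds a given level. We also prove a variational formula for the structure functions of every order. Towards the large-scale end of its range it gives the exponents $\zeta_n=\min(n,p_*)$, where $p_*$ depends on the flow but not on the saturation profile. For Brownian parcels we obtain the probability density function (PDF) in closed form, up to a factor $\exp[O(F)]$ that is uniform over the whole range of humidity.

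## I. Introduction

Advection-condensation models describe water vapor on an isentropic surface as a tracer that cannot exceed a prescribed saturation value [1,2]. With a uniform source $F>0$ and no molecular diffusion, the mixing ratio obeys

$$\partial_tq+\vec u\cdot\nabla q=F-\tau^{-1}\max(q-q_s,0).\tag{1}$$

We study rapid condensation, $\tau\to0$, on a torus of side $L$ with $|y|\le L/2$. The profile $q_s(y)>0$ is even, and on $[0,L/2]$ it is smooth with $q_s'<0$. The standard example is $q_s=e^{-\alpha|y|}$. We write $q_-=q_s(L/2)$ and $q_+=q_s(0)$, and we let $b(Q)$ be the half-width of the band $\{q_s\ge Q\}$.

Sukhatme and Pierrehumbert [1] posed this problem. Assuming an eddy diffusivity, they took one separable solution of the PDF equation as a qualitative estimate. It has a dry peak, an exponential range and a roll-off near saturation. In simulations with a random sine map they also found that the structure function exponents nearly saturate.

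Later exact results concern other versions of the model. Pierrehumbert, Brogniez and Roca [2] solved the unforced drying of Brownian parcels. O'Gorman and Schneider [3] obtained mean fluxes and condensation rates for correlated parcel velocities. Sukhatme and Young [4] found the steady PDF for Brownian parcels moistened at a boundary. Beucler [5] added time correlation to that setting, and Tsang and Vanneste [6] added a coherent vortex. These theories follow one parcel at a time. To our knowledge, neither the equilibrium PDF of (1) in a smooth random flow nor its structure functions have been derived.

Theorem 1 gives the tail of the distribution for a class of flows with finite correlation time. Theorem 2 gives the PDF in the diffusive case and corrects the estimate of [1]. Theorem 3 gives the structure functions and proves that their exponents saturate.

The closest precedents for Theorem 3 are the physical theories of a linearly damped scalar due to Chertkov [7] and Neufeld *et al.* [8]. The idea that escape and stretching together fix a fractal dimension goes back to Kantz and Grassberger [9]. In the present problem the sink is nonlinear, and the region from which parcels escape depends on their humidity.

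## II. The PDF in the limit of rapid condensation

### A. General formulation

Let $\Phi_t(\vec x)$ be the position, a time $t$ earlier, of the parcel now at $\vec x$. We lift it to the plane and call its meridional component $Y_t(\vec x)$. The following is Skorokhod's reflection formula, and it expresses the last-saturation picture of [2].

**Lemma 1.** *If data $0\le q\le q_s$ were imposed more than $q_+/F$ ago, the solution of (1) converges as $\tau\to0$ to*

$$q(\vec x)=\min_{t\ge0}\,\big[q_s(Y_t(\vec x))+Ft\big].\tag{2}$$

*Proof.* Follow a parcel forward from time $0$ to time $t$, and let $f(s)$ be the saturation value along its path. If $s$ is the last time at which $q\ge f$, then $q(t)\ge f(s)+F(t-s)$. Such a time exists, since otherwise $q(t)\ge Ft>q_+$.

Conversely, $q(t)\le q(s)+F(t-s)$ for every $s$. For any smooth $f_1\ge f$, comparison gives $q\le f_1+\tau(F+\max|f_1'|)$. Hence $\limsup_{\tau\to0}q(s)\le f(s)$. Finally, only times within $(q_+-q_-)/F$ of the present can attain the minimum. ∎

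The equilibrium is therefore unique and is reached in finite time.

We take the renewal time of the flow as the unit of time and observe $q$ at a renewal. Set $\omega_t=Y_t(\vec x)-y$ and $J_t=D\Phi_t(\vec x)$, and let

$$N_m=\sup_{t\le m,\ \vec x}\big(\|D\Phi_t\|+\|D^2\Phi_t\|\big).$$

We make three assumptions.

* **(H1)** The flow maps of successive unit intervals are independent and identically distributed. They are area-preserving $C^2$ diffeomorphisms, continuous in time together with their Jacobians, and their law is invariant under translations.
* **(H2)** $N_1$ has finite moments of all orders.
* **(H3)** For every $a>0$ and all unit vectors $v,w$, each of the events $\{\omega_1>0\}$, $\{\omega_1<0\}$ and $\{w\cdot J_1v\ne0\}$ has positive probability jointly with $\{\max_{t\le1}|\omega_t|<a\}$.

We check these below for the alternating sine flow and for smooth white-in-time flows. Statistics of $q$ are averaged over the flow and over a uniformly distributed $\vec x$.

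By (H1), the maps of successive periods, *recentred at the parcel*, are independent and identically distributed, and they are independent of its starting point. All conditioning on a segment of the flow refers to these recentred maps. By the chain rule every $N_m$ has finite moments. Area preservation gives $\|J_t\|=\|J_t^{-1}\|\ge1$.

Let $\operatorname{osc}$ denote maximum minus minimum. For $p\ge0$ and $0<b\le L/2$, define

$$A_m(p,b)=\mathbb E\big[\|J_m\|^p\,;\ \operatorname{osc}_{[0,m]}\omega\le2b\big].$$

This sequence is submultiplicative, so the following limits exist:

$$\Lambda(p,b)=\lim_{m\to\infty}\frac{\log A_m(p,b)}{m}=\inf_m\frac{\log A_m(p,b)}{m},\qquad \gamma(b)=-\Lambda(0,b).\tag{3}$$

Here $\gamma(b)$ is the escape rate from a band of half-width $b$. The function $\Lambda$ is the growth rate of the moments of stretching, counting only parcels that have not escaped.

By (H3), a parcel can step towards its initial latitude, moving less than $b/2$, with probability at least some $c_b>0$ in each period. Hence

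$$\log c_b\le m^{-1}\log A_m(p,b)\le\log\mathbb E N_1^p.$$

A long run of steps in one direction has positive probability, so $\gamma(b)>0$. Finally, $\Lambda$ is nondecreasing in both arguments. It is convex in $p$ by Hölder's inequality, and hence continuous in $p\ge0$.

### B. Solution for renewing flows

**Theorem 1.** *Assume (H1)–(H3). For $q_-<Q<q_+$,*

$$\lim_{F\to0}F\log\Pr(q>Q)=-\int_{q_-}^{Q}\gamma(b(v))\,dv.\tag{4}$$

For sums of independent variables with diffusive scaling, integrals of this kind are familiar from Mogul'skii's small deviation theorem [10]. No diffusive scaling is imposed here.

#### 1. The upper bound

By (2), $q_s(Y_t)\ge q-Ft$ for all $t$. Therefore $q\ge q_-+jmF$ implies

$$\operatorname{osc}_{[(j-i-1)m,\,(j-i)m]}\,\omega\le2b(q_-+imF),\qquad 1\le i\le j-1.\tag{5}$$

Taking $j=\lfloor(Q-q_-)/(mF)\rfloor$ and using independence, we get

$$\Pr(q>Q)\le\prod_{i=1}^{j-1}A_m\big(0,b(q_-+imF)\big).$$

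The logarithm of the product is a Riemann sum of a monotone function. Thus

$$\limsup_{F\to0}F\log\Pr(q>Q)\le\frac1m\int_{q_-}^Q\log A_m(0,b(v))\,dv.$$

Letting $m\to\infty$, with bounded convergence, gives the upper bound in (4).

#### 2. The lower bound

We construct a set of parcel histories. The construction also tracks a tangent vector, which will be needed in Sec. III.

**Lemma 2 (steering).** *For each $a>0$ there are an integer $k$ and a number $c\in(0,1)$ with the following property. Let $y,y'\in[-L/2,L/2]$, and let $v,w$ be unit vectors. With probability at least $c$, a parcel starting at latitude $y$ stays within $a$ of the segment joining $y$ to $y'$ for $t\le k$, and*

$$|Y_k-y'|\le a,\qquad N_k\le1/c,\qquad |w\cdot J_kv|\ge c.$$

*Proof.* By (H3) there is $h>0$ such that, for each sign, the event

$$\{\pm\omega_1>h,\ \ \max_{t\le1}|\omega_t|<a/2,\ \ N_1\le1/h\}$$

has positive probability. Step towards $y'$ in this way for $k-1=\lceil L/h\rceil$ periods. At integer times the distance to $y'$ falls by at least $h$ until it is below $a/2$, and it then stays below $a/2$.

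For the last period we use the third event in (H3). For each pair $(v,w)$ there is $c_1>0$ with

$$\Pr\big(\max_{t\le1}|\omega_t|<a/2,\ N_1\le1/c_1,\ |w\cdot J_1v|\ge2c_1\big)\ge c_1.$$

On this event $|w'\cdot J_1v'|\ge c_1$ for all nearby pairs $(v',w')$. By compactness, the constants can be chosen uniformly over all pairs. Apply this to the direction of $J_{k-1}v$, whose length is at least $1/N_{k-1}$. ∎

Fix $Q\in(q_-,q_+)$, a number $n>0$ and a unit vector $\hat r$. Put

$$G(p,Q)=\int_{q_-}^Q\Lambda(p,b(v))\,dv.$$

Choose $\theta>0$ so small that

$$Q+7\theta\le\tfrac12(Q+q_+),\qquad q_-+4\theta\le q_s(L/4),\qquad a:=\tfrac14\theta\min|b'|\le L/24.$$

Take $k$ and $c$ from Lemma 2. Then take $m$ with $\theta m\ge k$ and $\theta m\ge2(q_+-q_-)\log(2/c)$.

Below, constants $C$ are independent of both $\theta$ and $F$. Constants $C'$ may depend on $\theta$ but not on $F$. We always take $F$ small after fixing $\theta$.

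A *block* consists of $k$ steering periods followed by $m$ free periods. Put

$$\ell=k+m,\qquad I_F=\Big\lceil\frac{Q-q_-}{F\ell}\Big\rceil,\qquad b_i=b(q_-+5\theta+iF\ell).$$

For $I\le I_F$, fill the interval $[0,T]$, where $T=I\ell$, with blocks labelled $I,I-1,\dots,1$ in that order. The choice of $m$ gives

$$(2/c)^I\le e^{\theta/F}.\tag{6}$$

Call the free part of block $i$ *good* if it has $\operatorname{osc}\omega\le2b_i$ and $N_m\le K$. Let $M_i$ be its Jacobian at the parcel, and define

$$B_i(p)=\mathbb E[\|M_i\|^p;\text{good}],\qquad g_I(p)=\sum_{i=1}^I\log B_i(p),\qquad Z=\sum_{i=1}^I\log\|M_i\|.$$

The $b_i$ are bounded below, so $A_m(p,b_i)$ is bounded below. By (H2) we can therefore fix $K$, independently of $F$, so that

$$B_i(p)\ge\tfrac12A_m(p,b_i)\ge\tfrac12e^{m\Lambda(p,b_i)}\qquad(0\le p\le n).$$

On the range involved, $\Lambda$ is monotone in $b$ and $|\Lambda|\le C$. Comparing the sum with an integral gives

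$$Fg_{I_F}(p)\ge G(p,Q)-C\theta\qquad(0\le p\le n).\tag{7}$$

Now condition on all the free parts, and suppose that they are good. Require $|y|\le a$ initially. In the steering part of block $i$, apply Lemma 2 with these choices:

* $y'$ is minus the midpoint of the range of $\omega$ in the coming free part, so that $|y'|\le b_i$;
* $v$ is the current direction of $J_t\hat r$;
* $w$ is a leading right singular vector of $M_i$.

The initial requirement and all the steering events hold with conditional probability at least $(2a/L)c^I$.

On this event, block $i$ begins and ends with $|Y|\le b_i+a$. Throughout the block,

$$|Y_t|\le b_i+2a\le b(q_-+4\theta+iF\ell),\qquad T-t\le i\ell.$$

The block also lengthens $J_t\hat r$ by a factor of at least $c\|M_i\|$. Hence

$$q_s(Y_t)+Ft\ge q_-+4\theta+FT\quad(t\le T),\qquad |J_T\hat r|\ge c^Ie^Z.\tag{8}$$

Take $I=I_F$, so that $FT\ge Q-q_-$. Then $q_s(Y_t)+Ft>Q$ for all $t$: for $t\le T$ this follows from (8), and for $t>T$ it is automatic. By (6) and (7),

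$$\Pr(q>Q)\ge(2a/L)\,c^Ie^{g_I(0)}\ge(2a/L)\,e^{[G(0,Q)-C\theta]/F}.$$

Letting $F\to0$ and then $\theta\to0$ proves Theorem 1. ∎

Since $\gamma>0$, the probability of any fixed bin $(Q,Q']$ obeys the same limit (4). In this coarse-grained sense, the PDF has logarithmic slope $-\gamma(b(Q))/F$. The slope steepens with $Q$ because moister parcels must have stayed in narrower bands.

The bulk of the distribution lies within $O(F)$ of $q_-$. Let $t_0$ be the first time at which $|Y_t|=L/2$; it is finite because $\gamma(L/2)>0$. Then $(q-q_-)/F\to t_0$ almost surely. Indeed, a minimizer $t_*$ in (2) satisfies $t_*\le(q-q_-)/F\le t_0$ and $q_s(Y_{t_*})-q_-\le Ft_0$, which forces $t_*\to t_0$.

#### 3. The alternating sine flow

Consider the continuous-time version of the flow used in [1]. Each period consists of a meridional and a zonal sinusoidal shear, both periodic on the torus, with independent uniform phases. Assumptions (H1) and (H2) are immediate.

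In the parcel frame the phases $\chi_1,\chi_2$ are again independent and uniform. The path $\omega_t$ is monotone on $[0,1]$, and

$$\omega_1\propto\sin\chi_1,\qquad J_1=\begin{pmatrix}1+s_1s_2&s_2\\ s_1&1\end{pmatrix},\qquad s_i\propto\cos\chi_i.$$

For unit vectors $v,w$, the quantity $w\cdot J_1v$ is a nonzero polynomial in $(s_1,s_2)$. This pair has a density, so the polynomial is almost surely nonzero. Thus (H3) holds.

For small $b$, a step of length at most $2b$ has probability at most $Cb$. A step of prescribed sign and length below $b/2$ has probability at least $b/C$. Therefore

$$\gamma(b)=\log(1/b)+O(1),$$

and the integral in (4) stays bounded as $Q\to q_+$. For a diffusion $\gamma(b)=\pi^2\kappa/(4b^2)$, and the integral diverges. So *no choice of eddy diffusivity $\kappa$ reproduces the moist tail of the sine flow.*

### C. The eddy-diffusion case

For Brownian parcels we can control the density itself, at every value of $F$. Define

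$$b_0=\frac L2,\qquad b_0'=b'(q_-),\qquad \sigma(Q)=\frac\kappa F\int_{q_-}^Q\frac{dv}{b(v)^2}.$$

**Theorem 2.** *Let $Y_t$ be Brownian with diffusivity $\kappa$, and let $q_s$ be convex on $[0,L/2]$. Then $q$ has the density*

$$\mathrm{PDF}(Q)=R(Q)\,\frac{2\kappa}{F\,b_0^{1/2}\,b(Q)^{3/2}}\sum_{j=1,3,5,\dots}e^{-j^2\pi^2\sigma(Q)/4},\tag{9}$$

*where, for all $F>0$ and $q_-<Q<q_+$,*

$$|\log R(Q)|\le\frac{F\,b_0|b_0'|}{4\kappa}.$$

The proof uses a standard change of variables for moving boundaries; see Novikov [11] and Allwright [12].

*Proof.* Put $\epsilon=F/\kappa$. By (2), $U(Q,y)=\Pr(q>Q\mid y)$ is the probability that $|Y_t|<b(Q-Ft)$ for all $t\le(Q-q_-)/F$. It therefore solves

$$\epsilon\,U_Q=U_{yy}\quad(|y|<b(Q)),\qquad U(Q,\pm b(Q))=0,\qquad U(q_-,y)=1,$$

and it is smooth up to the boundary for $Q>q_-$. Differentiating $\Pr(q>Q)=L^{-1}\int U\,dy$ gives

$$\mathrm{PDF}(Q)=\frac{2}{\epsilon L}\,|U_y(Q,b(Q))|.\tag{10}$$

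Set $\eta=y/b$ and

$$U=(b_0/b)^{1/2}\exp\!\Big(-\frac{\epsilon b'y^2}{4b}\Big)f(\sigma,\eta).$$

Substitution gives

$$f_\sigma=f_{\eta\eta}+\tfrac14\epsilon^2b^3b''\eta^2f,\qquad f(\sigma,\pm1)=0,\qquad f(0,\eta)=e^{\epsilon b_0b_0'\eta^2/4}.$$

Let $f_0$ solve the free heat equation with the same boundary conditions and initial value $1$. Its cosine series gives

$$|\partial_\eta f_0(\sigma,1)|=2\sum_{j\text{ odd}}e^{-j^2\pi^2\sigma/4}.$$

Thus (10) becomes (9), with

$$R=e^{-\epsilon bb'/4}\,\frac{\partial_\eta f(\sigma,1)}{\partial_\eta f_0(\sigma,1)}.$$

We have $b'<0\le b''$ and $d\sigma=dQ/(\epsilon b^2)$. The maximum principle therefore gives

$$e^{\epsilon b_0b_0'/4}f_0\le f\le\exp\Big(\frac\epsilon4\int_{q_-}^Qbb''\,dv\Big)f_0.$$

Divide by $1-\eta$ and let $\eta\to1$. After an integration by parts,

$$b|b'|-b_0|b_0'|\ \le\ \frac4\epsilon\log R\ \le\ b_0|b_0'|-\int_{q_-}^Qb'^2\,dv.$$

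This implies the stated bound. ∎

For $q_s=e^{-\alpha|y|}$, every ingredient is explicit. With $\operatorname{li}$ the logarithmic integral,

$$\sigma(Q)=\frac{\alpha^2\kappa}{F}\Big[\operatorname{li}(v)-\frac v{\log v}\Big]_{v=q_-}^{v=Q},\qquad |\log R|\le\frac{FL}{8\alpha\kappa q_-}.$$

The three features anticipated in [1] now take precise forms. Here $\asymp$ means that the ratio is bounded above and below at fixed $F$.

* The dry peak is an integrable singularity: $\mathrm{PDF}\asymp(Q-q_-)^{-1/2}$.
* For weak forcing, the exponential range next to the peak has decay rate $\pi^2\kappa/(FL^2)$.
* The roll-off is an essential zero. As $Q\to1$,

$$\mathrm{PDF}\asymp(1-Q)^{-3/2-\beta}\,e^{-\beta/(1-Q)},\qquad \beta=\frac{\pi^2\alpha^2\kappa}{4F}.$$

The last formula follows from $1/\log^2Q=(1-Q)^{-2}-(1-Q)^{-1}+O(1)$.

In contrast, the estimate in [1] is finite at $q_-$ and vanishes linearly at $q_+$. Its single mode does not give a uniform density of parcels in $y$, a constraint later emphasized in [4].

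## III. Structure functions

For $n>0$ and a unit vector $\hat r$, let

$$S_n(r)=\big\langle|q(\vec x+r\hat r)-q(\vec x)|^n\big\rangle.$$

The minimum in (2) involves only a bounded time interval, so (H2) gives $S_n(r)\le C_Fr^n$. Anomalous scaling therefore cannot persist as $r\to0$ at fixed $F$. It occupies a range of scales whose logarithmic width is of order $1/F$. Define

$$\Psi(p)=\int_{q_-}^{q_+}\max\{\Lambda(p,b(v)),0\}\,dv,\qquad p_*=\sup\{p\ge0:\Psi(p)=0\}.$$

**Theorem 3.** *Assume (H1)–(H3). For every $n>0$, every $\xi>0$ and every direction $\hat r$,*

$$\lim_{F\to0}F\log S_n\big(Le^{-\xi/F}\big)=\min_{0\le p\le n}\big[\Psi(p)-p\xi\big].\tag{11}$$

*In particular, with $r=Le^{-\xi/F}$,*

$$\zeta_n:=\lim_{\xi\to0}\lim_{F\to0}\frac{\log S_n(r)}{\log r}=\min(n,p_*).\tag{12}$$

*The number $p_*$ is positive and does not depend on $q_s$.*

The inner limit in (12) equals $\max_{p\le n}[p-\Psi(p)/\xi]$ by (11). Since $\Psi$ is nonnegative, continuous and nondecreasing, this tends to $\min(n,p_*)$.

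Next, $\Psi(p)=0$ exactly when $\Lambda(p,b)\le0$ for all $b<L/2$. This condition does not involve $q_s$. It holds for small $p>0$ because $\Lambda(0,L/2)<0$. It remains to prove (11).

### A. The upper bound

Fix $p\in[0,n]$, an integer $m$ and $\delta\in(0,1)$. Put $\vec x'=\vec x+r\hat r$ and $\rho_t=|\Phi_t(\vec x')-\Phi_t(\vec x)|$. It suffices to treat the event $q(\vec x)\le q(\vec x')$, since the other case follows on reversing $\hat r$.

Let $t_*$ be a minimizer in (2) for $\vec x$. Using $t_*$ as a trial time for $\vec x'$ gives

$$|q(\vec x')-q(\vec x)|^n\le C\min(1,\rho_{t_*})^p.$$

Let $M^{(i)}$ and $N^{(i)}$ be the copies of $J_m$ and $N_m$ belonging to the interval $[im,(i+1)m]$. Let $j$ be the smaller of $\lfloor t_*/m\rfloor$ and the first index $i$ with $\rho_{im}>\delta$.

If $\rho_{jm}>\delta$, then $1<\rho_{jm}/\delta$. Otherwise $\rho_{t_*}\le N^{(j)}\rho_{jm}$. In either case, Taylor's formula gives

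$$\min(1,\rho_{t_*})\le\frac{N^{(j)}\rho_{jm}}\delta\le\frac{N^{(j)}r}{\delta}\prod_{i<j}\big(\|M^{(i)}\|+\delta N^{(i)}\big).$$

Moreover $q(\vec x)\ge q_-+Ft_*\ge q_-+jmF$, so (5) holds. Put

$$\tilde A(b)=\mathbb E\big[(\|J_m\|+\delta N_m)^p;\ \operatorname{osc}_{[0,m]}\omega\le2b\big].$$

Sum over the possible values of $j$ and use independence. This gives

$$S_n(r)\le C_{m,\delta}\,r^p\sum_{j\le(q_+-q_-)/(mF)}\ \prod_{i=1}^{j-1}\tilde A\big(b(q_-+imF)\big).$$

Replace each factor by its maximum with $1$, and use monotonicity in $b$. Then

$$\limsup_{F\to0}F\log S_n\le-p\xi+\frac1m\int_{q_-}^{q_+}\max\{\log\tilde A(b(v)),0\}\,dv.$$

Let $\delta\to0$ and then $m\to\infty$. By bounded convergence, the right side tends to $\Psi(p)-p\xi$.

### B. The lower bound

#### 1. Reduction to a fixed level

For $Q_1<q_+$, the function $G(p,Q)$ is continuous on $[0,n]\times[q_-,Q_1]$. It is convex in $p$ and concave in $Q$. The minimax theorem for convex-concave functions on compact intervals gives

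$$\max_{Q\le Q_1}\min_{p\le n}\big[G(p,Q)-p\xi\big]=\min_{p\le n}\Big[\int_{q_-}^{Q_1}\max\{\Lambda(p,b(v)),0\}\,dv-p\xi\Big].$$

As $Q_1\to q_+$, this tends to the right side of (11). It is therefore enough to fix $Q\in(q_-,q_+)$ and prove

$$\liminf_{F\to0}F\log S_n\ge H:=\min_{0\le p\le n}\big[G(p,Q)-p\xi\big].\tag{13}$$

We use the blocks of Sec. II B, with $9\theta<\xi$.

#### 2. Choosing the amount of stretching

Put $\xi'=\xi-8\theta$. We claim that there are $1\le I\le I_F$ and $z\in[0,\xi']$ such that

$$\Pr\big(\text{all $I$ free parts are good},\ |FZ-z|\le\theta\big)\ge\tfrac12e^{[H+n(\xi-z)-C\theta]/F}.\tag{14}$$

Each $g_I$ is smooth, convex and nondecreasing. There are two cases.

* If $Fg_{I_F}'(0)\le\xi'$, take $I=I_F$. Let $p$ be the largest point of $[0,n]$ with $Fg_I'(p)\le\xi'$.
* Otherwise take $p=0$, and let $I$ be the largest index with $Fg_I'(0)\le\xi'$. Removing a block lowers $Fg_I'(0)$ by at most $F\log K\le\theta$. It cannot lower $g_I(0)$, because $B_i(0)\le1$.

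Set $z=Fg_I'(p)$. In both cases, either $p=n$ or $\xi-z\le9\theta$. Also, (7) gives

$$Fg_I(p)\ge H+p\xi-C\theta.$$

Now apply Cramér's change of measure, weighting the $i$th free part by $\|M_i\|^p\mathbf 1_{\rm good}/B_i(p)$. Under the new product measure, $FZ$ has mean $z$ and variance at most $F^2I\log^2K\to0$. By Chebyshev's inequality, the event in (14) has new probability at least $1/2$. Its original probability is thus at least

$$\tfrac12\exp\big[g_I(p)-p(z+\theta)/F\big].$$

Since $(n-p)(\xi-z)\le9n\theta$, this proves (14).

#### 3. Locating the last condensation

Stretching produces a humidity difference only if the minimum in (2) is attained where $q_s$ has a nonzero slope and the separation has a meridional component. We arrange this with an excursion that turns back just short of the driest latitude.

Let $d=b(q_-+2\theta)$. Apply Lemma 2 twice, going from $0$ to $d$ and back. This gives an event $E$ of positive probability, lasting $2k$ periods, on which

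$$N_{2k}\le C',\qquad -2a\le\omega_t\le d+2a,\qquad \max\omega\ge d-a,\qquad |\omega_{2k}|\le a.$$

The function $\bar Y(\vec x)=\max_{t\le2k}Y_t(\vec x)$ is Lipschitz. By Rademacher's theorem, Fubini's theorem and homogeneity, it is almost surely differentiable at the parcel. Call its gradient there $V$.

If $t$ is a maximizing time, then $\bar Y-Y_t\ge0$ vanishes at the parcel, so $\nabla Y_t=V$. Thus $V$ is a row of a matrix of determinant one, and $|V|\ge1/C'$ on $E$.

By continuity in $t$, the gradient $\nabla Y_t$ is close to $V$ at all nearly maximizing times. We may therefore shrink $E$, keeping its probability positive, so that for some deterministic $\delta_0>0$,

$$\omega_t\ge\max\omega-\delta_0\quad\Longrightarrow\quad|\nabla Y_t-V|\le\tfrac12c^2|V|.\tag{15}$$

Neither $E$ nor $\delta_0$ depends on $F$.

After the $I$ blocks we append three segments:

1. a steering segment with $y'=0$, with $v$ along $J_T\hat r$, and with $w=V/|V|$ taken from the next segment;
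2. an excursion in $E$;
3. $\lceil4\theta/F\rceil$ periods during which $|Y|\le L/4$.

As before, we condition on the excursion before steering. The third segment is achieved by stepping towards $0$ and moving less than $L/8$ in each period. The probability of each such step is bounded below independently of $\theta$. By (6) and (14), the entire history has probability at least

$$\frac1{C'}\,e^{[H+n(\xi-z)-C\theta]/F}.\tag{16}$$

At every time outside the excursion,

$$q_s(Y_t)+Ft\ge q_-+4\theta+FT.$$

For $t\le T$ this is (8). In segments 1 and 3 it holds because $q_s\ge q_-+4\theta$. At later times it holds because $Ft\ge FT+4\theta$.

During the excursion, $-3a\le Y_t\le d+3a$ and $\max Y\ge d-2a$. At that maximum,

$$q_s+Ft\le q_-+3\theta+FT+3kF.$$

For small $F$, a minimizer $t_*$ therefore lies in the excursion, and $q_s(Y_{t_*})\le q_s(\max Y)+2kF$. It follows that $Y_{t_*}\ge\max Y-C'F$. In particular, $Y_{t_*}\in[d-3a,d+3a]\subset(0,L/2)$, and (15) applies at $t_*$.

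#### 4. The humidity difference

Let $D$ be the absolute value of the meridional component of $rJ_{t_*}\hat r$.

Segment 1 maps $J_T\hat r$ to a vector of length at most $|J_T\hat r|/c$. The component of that vector along $V$ has size at least $c|J_T\hat r|$. Hence (15), (8) and (6) give

$$D\ge\tfrac12c\,|V|\,r\,|J_T\hat r|\ge\frac1{C'}\,e^{(z-\xi-2\theta)/F}.\tag{17}$$

We must check that this linearization is accurate. Let $\Gamma_j$ be the product of $2\|M_i\|/c$ over the first $j$ blocks. Then $\Gamma_j$ is increasing, and

$$r\Gamma_I\le Le^{(z-\xi+2\theta)/F}\le Le^{-6\theta/F}.$$

The Jacobian of block $i$ at the parcel has norm at most $\|M_i\|/c$, and its second derivatives are bounded by $C'$. Consider the parcel starting at $\vec x\pm r\hat r$. Taylor's formula and induction on $j$ show that, after $j$ blocks,

* its separation from the reference parcel is at most $r\Gamma_j$;
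* this separation differs from $\pm rJ_{j\ell}\hat r$ by at most $C'jr^2\Gamma_j^2$.

At most $3k$ further periods, with bounded derivatives, precede $t_*$. The separation at $t_*$ therefore tends to zero. By (17), the ratio of the linearization error to $D$ is at most

$$C'F^{-1}e^{(z-\xi+6\theta)/F}\le C'F^{-1}e^{-2\theta/F}\to0.$$

So, for one of the two signs,

$$Y_{t_*}(\vec x)+D/2\le Y_{t_*}(\vec x\pm r\hat r)<L/2.$$

Using $t_*$ as a trial time in (2) gives

$$q(\vec x\pm r\hat r)\le q(\vec x)-\tfrac12D\min|q_s'|.$$

The spatial average $S_n$ is the same for $\hat r$ and $-\hat r$. Combining (16) and (17), we obtain

$$2S_n(r)\ge\frac1{C'}\,e^{(H-C\theta)/F}.$$

Letting $F\to0$ and then $\theta\to0$ proves (13), and with it Theorem 3. ∎

### C. Explicit exponents

**The sine flow.** In each period we can require $s_1,s_2\ge s_0$, for a fixed $s_0>0$, while the parcel steps towards its initial latitude and moves less than $L/8$. This has probability bounded below.

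The product of the Jacobians then dominates, entry by entry, a power of the hyperbolic matrix with $s_1=s_2=s_0$. Hence $\Lambda(p,L/4)\to\infty$ as $p\to\infty$, and so $0<p_*<\infty$. The exponents (12) of this flow saturate exactly.

**Smooth white-in-time flows.** Let the backward flow solve

$$d\Phi=\sum_{\mathbf k}\mu_{\mathbf k}\hat{\mathbf k}^\perp\big[\cos(\mathbf k\cdot\Phi)\,dW_{\mathbf k}+\sin(\mathbf k\cdot\Phi)\,dW'_{\mathbf k}\big].$$

The sum is over finitely many wavevectors of the torus that span the plane, and each $\mu_{\mathbf k}\neq0$. Stochastic flows with smooth periodic coefficients have derivatives whose suprema, over space and bounded time, possess all moments [13]. This gives (H2), and (H1) holds by construction.

Rotate each pair $(dW_{\mathbf k},dW'_{\mathbf k})$ through the angle $\mathbf k\cdot\Phi$. By Lévy's characterization, this produces new independent Brownian motions, in terms of which

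$$d\Phi=\sum_{\mathbf k}\mu_{\mathbf k}\hat{\mathbf k}^\perp d\tilde W_{\mathbf k},\qquad dJ=\sum_{\mathbf k}\mu_{\mathbf k}\hat{\mathbf k}^\perp\mathbf k^{\mathsf T}J\,d\tilde W'_{\mathbf k}.$$

Thus $\omega$ is Brownian, with some diffusivity $\kappa>0$, and it is independent of $J$. The direction $\hat v$ of $J_tv$ is a diffusion on the circle with variance rate $\sum\mu_{\mathbf k}^2|\mathbf k|^2(\hat{\mathbf k}\cdot\hat v)^4>0$. It therefore has a density, and (H3) holds.

Suppose that the velocity gradient is statistically isotropic. Itô's formula then shows that $\log|J_tv|$ is a Brownian motion whose drift and variance rate both equal $\lambda=\frac18\sum\mu_{\mathbf k}^2|\mathbf k|^2$. This is the familiar Batchelor–Kraichnan law [14]. By independence,

$$\Lambda(p,b)=\frac\lambda2\,p(p+2)-\frac{\pi^2\kappa}{4b^2},$$

and therefore

$$\zeta_n=\min\Big\{n,\ \sqrt{1+\frac{2\pi^2\kappa}{\lambda L^2}}-1\Big\}.\tag{18}$$

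For example, take the wavevectors $(2\pi/L)\{(1,0),(0,1),(1,1),(1,-1)\}$ with equal values of $\mu_{\mathbf k}^2|\mathbf k|^2$. The gradient is then isotropic, $2\pi^2\kappa/(\lambda L^2)=3/4$, and $p_*=\sqrt7/2-1$.

Formula (11) also describes smaller scales. For $p>p_*$,

$$\Psi'(p)=\lambda(1+p)\Big[q_s\Big(\pi\sqrt{\frac{\kappa}{2\lambda p(p+2)}}\Big)-q_-\Big].$$

This increases continuously from $0$ to $\infty$. Let $p(\xi)$ be the unique solution of $\Psi'(p)=\xi$. The local scaling exponent, defined as minus the $\xi$-derivative of (11), equals

$$\min\{n,\,p(\xi)\}.$$

The exponents thus saturate at every scale in this range. The plateau begins at $p_*$ and rises towards smaller scales, and for each fixed $n$ smooth scaling is eventually restored.

## IV. Conclusions

For weak uniform forcing, the single function $\Lambda(p,b)$ determines both the humidity tail and the structure functions. Its value at $p=0$ gives the tail (4), and its positive part gives the scaling law (11). An eddy diffusivity corresponds to the special case $\gamma\propto b^{-2}$. There the density is given by (9), but this case does not describe the moist tail of the sine flow.

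The origin of saturation is also clear. Linear damping weakens the $n$th moment at a rate proportional to $n$ [7,8]. Condensation instead erases a parcel's memory with a probability that is the same for all moments. The plateau $p_*$ balances this loss against stretching, and it does not depend on the saturation profile. This is qualitatively consistent with the near saturation and weak dependence on $\alpha$ reported in [1].

The results have limits. Theorems 1 and 3 hold to logarithmic accuracy as $F\to0$, and they concern ensemble averages in homogeneous renewing flows. They do not address molecular diffusion or the statistics of a single realization. We have made no comparison with simulations or atmospheric data.
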